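\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Lt}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}
\newcommand{\hole}{{\circ}}
\newcommand{\bigO}{\mathcal{O}}

\title{Complexity of Stabilization in Dijkstra's Three-State Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the worst-case stabilization time of Dijkstra's three-state algorithm for self-stabilizing mutual exclusion, up to a linear term.
The algorithm runs on a ring of $n$ processors and recovers from an arbitrary initial configuration.
The best known bounds on the number of moves until recovery, due to Chernoy, Shalom, and Zaks, are $\frac{11}{6}n^2-\bigO(n)$ and $\frac{67}{18}n^2+\bigO(n)$.
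We prove that the worst case is $\frac{116}{63}n^2\pm\bigO(n)$, so neither bound is tight.

For the upper bound, we cut an execution into an opening and a main phase, and give a quadratic potential for each.
The potentials account for $\frac{11}{6}n^2$ moves, and the opening can add at most $\frac{1}{126}n^2$.
For the lower bound, we construct an execution that realizes both terms.
The result holds under the central and under the distributed daemon.
\end{abstract}

\section{Introduction}
\label{Section:Introduction}

We ask how many moves Dijkstra's three-state algorithm can make before it stabilizes.
The algorithm is the third of the three with which Dijkstra introduced self-stabilization in 1974~\cite{Dijkstra1974}.
It runs on a ring of $n$ processors, each holding one of three values.
A processor whose guard is satisfied is called privileged and may change its value.
Whatever the initial values, and whichever privileged processors are scheduled, the ring eventually has a single privilege that travels back and forth.
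The stabilization time $T(n)$ is the largest number of moves that can be made before this happens.

The rules are short, but their analysis has been slow to develop.
Dijkstra published a correctness proof in 1986~\cite{Dijkstra1986}.
Mittal and Garg proved $T(n)=\bigO(n^2)$~\cite{Mittal2001}.
The sharpest analysis we know of is by Chernoy, Shalom, and Zaks~\cite{Chernoy2010}, who showed
\[
\tfrac{11}{6}\,n^2-\bigO(n)\;\le\; T(n)\;\le\;\tfrac{67}{18}\,n^2+\bigO(n).
\]
The constants are about $1.833$ and $3.722$, more than a factor of two apart.

We close this gap.
The constant is $\frac{116}{63}=\frac{11}{6}+\frac{1}{126}\approx 1.841$.

To see where it comes from, write a configuration as a word of left arrows, right arrows, and holes.
Almost all moves of a long execution shift an arrow across a hole.
Arrows are lost in collisions, and they are gained only at the right end of the word.
Each gain needs two reflections at the left end and a hole at the right end.
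Reflections can be paid for with arrows of either direction, but a right arrow is twice as effective as a left arrow.
This favors starting with many right arrows.
However, right arrows also prevent the holes produced at the left end from reaching the right end.
The advantage grows linearly in their number and the obstruction grows quadratically.
The best balance is worth $\frac{1}{126}n^2$ moves.

Our first contribution is the upper bound.
We identify an initial part of the execution, the opening, during which the obstruction is provably present.
One potential handles the opening and another handles the rest.
The whole estimate then reduces to maximizing a quadratic polynomial in one variable.

Our second contribution is a matching execution.
It starts with about $n/21$ right arrows followed by left arrows, and consists of two kinds of rounds.

\subparagraph*{Related Work.}
The encoding by arrows, and the use of their signed count modulo three, come from Dijkstra's proof~\cite{Dijkstra1986}.
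Potential functions and amortization are the tools of Chernoy et al.~\cite{Chernoy2010}, and we follow them in this respect.
Our rounds of the second kind, taken alone, give their constant $\frac{11}{6}$, and we claim no novelty for that part.
What is new is the opening, the pair of potentials, and the rounds of the first kind.

Other three-state algorithms stabilize faster.
For the algorithm of Beauquier and Debas~\cite{Beauquier1995}, the leading constant lies between $1$ and $\frac32$~\cite{Chernoy2010}.
Chernoy et al.\ also give an algorithm of their own with the tight constant $\frac56$.
Tchuente~\cite{Tchuente1981} studies how many states self-stabilization requires.

Exact worst cases are known for two other classical token rings.
Altisen, Corbineau, and Devismes~\cite{Altisen2023} treat Dijkstra's first algorithm, where the number of states grows with $n$.
Bruna et al.~\cite{Bruna2016} prove the conjectured bound $\frac{4}{27}n^2$ on the expected time of Herman's randomized protocol.

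\section{The Three-State Ring and the Stabilization Problem}
\label{Section:Preliminaries}

We recall the algorithm, translate it into a rewriting system, and define the quantity to be determined.

\subparagraph*{The Algorithm.}
There are $n\ge 3$ processors $0,\dots,n-1$, and processor $i$ holds a value $v_i\in\mathbb{Z}_3$.
A \emph{configuration} is a tuple of values.
The rules are as follows.
\[
\begin{array}{lll}
\text{bottom } (i=0): & \text{if } v_1=v_0+1 & \text{then } v_0:=v_0-1,\\
\text{middle } (0<i<n-1): & \text{if } v_{i-1}=v_i+1 \text{ or } v_{i+1}=v_i+1 & \text{then } v_i:=v_i+1,\\
\text{top } (i=n-1): & \text{if } v_{n-2}=v_0 \text{ and } v_{n-1}\ne v_0+1 & \text{then } v_{n-1}:=v_0+1.
\end{array}
\]
A processor is \emph{privileged} if its guard holds.
A \emph{move} is the application of a rule by one privileged processor, and an \emph{execution} is a sequence of moves.
This is the \emph{central daemon}.
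Under the \emph{distributed daemon}, a step consists of simultaneous moves of any non-empty set of privileged processors.

\subparagraph*{Arrow Words.}
Let $m=n-1$.
We represent a configuration by a word with cells $1,\dots,m$.
Cell $i$ holds a \emph{left arrow} $\Lt$ if $v_i-v_{i-1}=1$, a \emph{right arrow} $\Rt$ if $v_i-v_{i-1}=-1$, and a \emph{hole} $\hole$ otherwise.
Every word of length $m$ represents some configuration.
We write $\ell$, $r$, and $h$ for the numbers of left arrows, right arrows, and holes, so $\ell+r+h=m$.
The \emph{counter} of the word is the number $c\in\{0,1,2\}$ with $c\equiv \ell-r-1 \pmod 3$.

\begin{lemma}
\label{Lemma:Moves}
The moves of the algorithm are exactly the following rewriting steps.
\[
\begin{array}{ll}
\text{Shifts:} & \Rt\hole\to\hole\Rt,\qquad \hole\Lt\to\Lt\hole.\\
\text{Collisions:} & \Rt\Rt\to\hole\Lt,\qquad \Lt\Lt\to\Rt\hole,\qquad \Rt\Lt\to\hole\hole.\\
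\text{Bottom move:} & \Lt\to\Rt \text{ in cell } 1.\\
\text{Top reflection:} & \Rt\to\Lt \text{ in cell } m, \text{ provided } c=1.\\
\text{Top creation:} & \hole\to\Lt \text{ in cell } m, \text{ provided } c=2.
\end{array}
\]
Shifts and collisions preserve $c$, a bottom move increments it modulo $3$, and both top moves reset it to $0$.
\end{lemma}

The proof is a direct translation, given in Appendix~\ref{Appendix:Preliminaries}.
We call a move that is not a shift an \emph{event}.
A hole keeps its identity under shifts.
Holes are thus born in collisions, are removed by top creations, and never overtake each other.

\subparagraph*{Stabilization Time.}
A configuration is \emph{legitimate} if it has at most one arrow.
By Lemma~\ref{Lemma:Moves}, it then has exactly one privileged processor, and its successor has exactly one arrow.
We let $T(n)$ be the maximum number of moves in an execution in which no move starts from a legitimate configuration.

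Some authors call every configuration with a single privileged processor legitimate.
Our result does not depend on this choice.
Every arrow, except possibly an $\Rt$ in cell $m$, makes a processor privileged, and no processor is served by more than two arrows.
Hence a configuration with at least four arrows has at least two privileged processors.
The execution in our lower bound always has at least four arrows.

\section{Dividing Executions along Restarts}
\label{Section:Restarts}

The main result is the following.

\begin{theorem}
\label{Theorem:Main}
The stabilization time of Dijkstra's three-state algorithm is $T(n)=\frac{116}{63}n^2\pm\bigO(n)$.
\end{theorem}

Since $m=n-1$, it follows from two propositions, proved in Sections~\ref{Section:Upper} and~\ref{Section:Lower}.

\begin{proposition}
\label{Proposition:Upper}
Every execution reaches a legitimate configuration within $\frac{116}{63}m^2+\bigO(m)$ moves.
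\end{proposition}

\begin{proposition}
\label{Proposition:Lower}
There is an execution with $\frac{116}{63}m^2-\bigO(m)$ moves in which every configuration has at least four arrows.
\end{proposition}

Simultaneous moves can be serialized, an idea that goes back to Burns, Gouda, and Miller~\cite{Burns1989}.
Appendix~\ref{Appendix:Restarts} gives the argument, which yields the following.

\begin{corollary}
\label{Corollary:Distributed}
Under the distributed daemon, the worst-case stabilization time is $\frac{116}{63}n^2\pm\bigO(n)$, both in moves and in steps.
\end{corollary}

The remainder of this section prepares the upper bound.
Fix an execution that starts anywhere and is continued until it first reaches a legitimate configuration.
Each of its moves starts from a word with at least two arrows.
All constants hidden in $\bigO(\cdot)$ are absolute.

\subparagraph*{Restarts.}
The \emph{first arrow} is the leftmost one.
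Let $\lambda=1$ if it is an $\Lt$, and $\lambda=0$ otherwise.
A \emph{restart} is a move that changes $\lambda$ from $0$ to $1$.
Since there are at least two arrows, top moves do not change the first arrow.
So a restart is a collision $\Rt\Rt$ involving the first arrow, or a collision $\Rt\Lt$ involving the first arrow that exposes another $\Lt$.

The central quantity of the analysis is
\[
u=r-h .
\]
Collisions $\Rt\Rt$ and $\Rt\Lt$ decrease $u$ by $3$, and collisions $\Lt\Lt$ preserve it.
A bottom move and a top creation increase it by $1$, and a top reflection decreases it by $1$.
A small correction makes $u$ monotone.

\begin{lemma}
\label{Lemma:Drift}
Let $d=u+\frac12c+\frac32\lambda$, so that $u\le d\le u+\frac52$.
No move increases $d$, and each restart decreases it by $\frac32$.
The execution is finite, ends in a legitimate configuration, and has $\bigO(m)$ events.
\end{lemma}

\begin{proof}
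Shifts preserve $d$, and a restart changes it by $-3+\frac32$.
Other collisions increase neither $u$ nor $\lambda$.
A bottom move changes $d$ by at most $1+\frac12-\frac32=0$.
A top reflection changes it by $-1-\frac12$, and a top creation by $1-1=0$.

As $|u|\le m$, there are $\bigO(m)$ restarts.
Between two bottom moves there is a restart, and between two top moves there is a bottom move.
So there are $\bigO(m)$ bottom and top moves.
Each collision increases $h$, and only top creations decrease it, so there are $\bigO(m)$ collisions.
Arrows shift in one direction only, so finitely many shifts occur between events.
Finally, a word with two arrows always admits a move.
\end{proof}

\subparagraph*{The Opening.}
At each configuration, let $k$ be the number of restarts made so far.
The \emph{opening} is the longest prefix of the execution in which every move starts from a configuration with
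\[
u+k\ge 2 .
\]
It may be empty.
The rest of the execution is the \emph{main phase}.

Each restart of the opening \emph{marks} the hole it creates, or the right one of the two if it creates two.
The next lemma is the obstruction mentioned in the introduction: these holes cannot be used at the right end while the opening lasts.

\begin{lemma}
\label{Lemma:Marked}
No move of the opening removes a marked hole.
Consequently, $k\le h$ holds throughout the opening, and its last configuration satisfies $u+k\le1$.
\end{lemma}

\begin{proof}
There is nothing to remove before the first restart.
Afterwards, let $g$ be the rightmost marked hole.
Let $\alpha$ be the number of holes to the left of $g$, including $g$.
Let $\beta$ be the number of right arrows to the left of $g$, not counting the first arrow.
We show by induction along the opening that no marked hole has been removed and that
\begin{equation}
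\label{Equation:Invariant}
\alpha-\beta\ge k .
\end{equation}

Consider a move of the opening that starts from a configuration satisfying~\eqref{Equation:Invariant}.
The number of right arrows to the left of $g$ is at most $\beta+1\le h-k+1$.
This is less than $r$, because $r-h+k\ge2$.
So some right arrow lies to the right of $g$.
Hence the move removes neither $g$ nor a hole to its left.
It remains to check that~\eqref{Equation:Invariant} is established and preserved.
\begin{itemize}
\item Shifts and top moves preserve $\alpha$ and do not increase $\beta$, since right arrows cross $g$ only from left to right.
A bottom move changes only the first arrow.
\item A collision takes place entirely on one side of $g$.
Suppose it is not a restart.
It can increase $\beta$ only by creating one right arrow to the left of $g$, and then it also creates a hole there.
\item A restart to the left of $g$ increases $k$ by one, increases $\alpha$ by at least one, and does not increase $\beta$.
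\item After the first restart, or a restart to the right of $g$, the newly marked hole is the rightmost one.
No arrow lies to its left, so $\beta=0$.
All $k$ marked holes are counted by $\alpha$, so $\alpha\ge k$.
\end{itemize}

Thus all $k$ marked holes are present and $k\le h$.
If the main phase is non-empty, the last claim holds by the definition of the opening.
Otherwise the opening ends in a legitimate configuration, where $u+k\le r\le1$.
\end{proof}

We also need to know how large $u$ is in the two parts.

\begin{lemma}
\label{Lemma:Range}
Let the opening contain $K$ restarts.
The one that starts with $k$ earlier restarts, $0\le k<K$, starts from a configuration with $u\ge\frac12(K-3k)-1$.
Throughout the main phase, $u\le3$.
\end{lemma}

\begin{proof}
Before the last restart of the opening, $d\ge u\ge 2-(K-1)$.
By Lemma~\ref{Lemma:Drift}, before the restart in question,
\[
u\;\ge\; d-\tfrac52\;\ge\; 3-K+\tfrac32(K-1-k)-\tfrac52\;=\;\tfrac12(K-3k)-1 .
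\]
At the end of the opening, $u\le1$ and hence $d\le\frac72$.
From then on, $u\le d\le\frac72$.
\end{proof}

\section{Bounding Shifts by Two Potentials}
\label{Section:Upper}

We prove Proposition~\ref{Proposition:Upper}, assuming $m\ge9$.
By Lemma~\ref{Lemma:Drift}, it suffices to count shifts.
We give potentials that drop by one at each shift, and bound their increase at events.
An error of $\bigO(1)$ per event is harmless, as it adds up to $\bigO(m)$.

\subsection{Pending Crossings}
\label{Section:Crossings}

Let $\Phi$ be the number of pairs consisting of a hole and an arrow that points towards it.
These are the right arrows to the left of the hole and the left arrows to its right.
A shift decreases $\Phi$ by exactly one, and $0\le\Phi\le h(m-h)$.

For an event, $\Delta$ denotes the change of a quantity, and all other symbols refer to the configuration before the event.
For a collision, $h^-$ and $h^+$ are the numbers of holes to the left and to the right of the two colliding arrows.
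Both potentials will put a price $-m$ on $h$ and some price $y$ on $u$.
The following lemma records the effect of each event under such prices.

\begin{lemma}
\label{Lemma:Table}
For every real $y$ and every event, $\Delta\Phi-m\,\Delta h+y\,\Delta u\le G+1$, where $G$ is as follows.
\[
\begin{array}{l|l}
\text{event} & G\\ \hline
\text{restart} & -3h^+-r-3y\\
\text{other collision } \Rt\Rt & -3y\\
\text{other collision } \Rt\Lt & -3h-3y\\
\text{collision } \Lt\Lt & -3h^-\\
\text{bottom move} & h+y\\
\text{top reflection} & h-y\\
\text{top creation} & m-u+y
\end{array}
\]
\end{lemma}

The computation is in Appendix~\ref{Appendix:Upper}.
The last three entries can be positive.
We prepay them by adding a term $qc+p\lambda$ to the potential.
Restarts then pay for bottom moves, and bottom moves pay for top moves.

\subsection{The Main Phase}
\label{Section:MainPhase}

Define
\begin{gather*}
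y_2=\tfrac13m-u,\qquad q_2=\tfrac23m-u,\qquad p_2=h+y_2+q_2=h+m-2u,\\
V_2=\tfrac{11}{6}m^2-mh+\tfrac13mu-\tfrac12u^2,\qquad
U_2=\Phi+V_2+q_2c+p_2\lambda .
\end{gather*}

\begin{lemma}
\label{Lemma:MainPhase}
Every event of the main phase satisfies $\Delta U_2\le\bigO(1)$.
\end{lemma}

\begin{proof}
An event changes $h$ and $u$ by at most $3$.
Hence $\Delta V_2=-m\,\Delta h+y_2\,\Delta u+\bigO(1)$, and $q_2$ and $p_2$ change by $\bigO(1)$.
Lemma~\ref{Lemma:Table} with $y=y_2$ gives
\[
\Delta U_2\le G+q_2\,\Delta c+p_2\,\Delta\lambda+\bigO(1).
\]
Since $u\le3$ by Lemma~\ref{Lemma:Range} and $m\ge9$, the numbers $y_2$, $q_2$, and $p_2$ are non-negative.
We bound the right-hand side, omitting the $\bigO(1)$.
\begin{itemize}
\item Restart: $-3h^+-r-3y_2+p_2=-3h^+-r+h+u=-3h^+\le0$.
\item Other collision: $G\le0$ and $\Delta\lambda\le0$.
\item Bottom move: at most $h+y_2+q_2-p_2=0$.
\item Top reflection: $h-y_2-q_2=h-m+2u\le6$.
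\item Top creation: $m-u+y_2-2q_2=0$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Opening}
\label{Section:Opening}

Call a hole \emph{spare} if it is removed by a top creation of the opening.
Let $s$ be the number of spare holes currently present.
A spare hole is in the last cell when it is removed, and marked holes survive the opening by Lemma~\ref{Lemma:Marked}.
Since holes keep their order, we obtain:
\begin{equation}
\label{Equation:Order}
\text{during the opening, every spare hole lies to the right of every marked hole.}
\end{equation}
Define
\begin{gather*}
q_1=\tfrac12(m-u)-k,\qquad p_1=h+k+q_1=h+\tfrac12(m-u),\\
V_1=\tfrac{11}{6}m^2-mh-\tfrac13mk+uk+\tfrac12k^2,\qquad
U_1=\Phi+V_1+3ks+q_1c+p_1\lambda .
\end{gather*}
The term $3ks$ turns the obstruction into a cost.
It is fed by the entries $-3h^+$ and $-3h^-$ of Lemma~\ref{Lemma:Table}, which were left unused in the main phase.

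\begin{lemma}
\label{Lemma:Opening}
Every restart of the opening satisfies $\Delta U_1\le\frac16m-\frac12u-2k+\bigO(1)$.
Every other event of the opening satisfies $\Delta U_1\le\bigO(1)$.
\end{lemma}

\begin{proof}
An event changes $h$, $u$, $k$, and $s$ by at most $3$.
Expanding $V_1+3ks$ to first order and applying Lemma~\ref{Lemma:Table} with $y=k$ gives
\[
\Delta U_1\le G+\bigl(u+k-\tfrac13m+3s\bigr)\Delta k+3k\,\Delta s+q_1\,\Delta c+p_1\,\Delta\lambda+\bigO(1).
\]
We have $m-u=(m-r)+h\ge2h$, and $h\ge k$ by Lemma~\ref{Lemma:Marked}.
So $q_1$ and $p_1$ are non-negative.
We again omit the $\bigO(1)$.
\begin{itemize}
\item Restart.
Apply~\eqref{Equation:Order} to the newly marked hole.
It shows that the restart creates no spare hole and that $s\le h^+$.
We obtain
\[
(-3h^+-r-3k)+\bigl(u+k-\tfrac13m+3s\bigr)+\bigl(h+\tfrac12(m-u)\bigr)\;\le\;\tfrac16m-\tfrac12u-2k .
\]
\item Other collision $\Rt\Rt$.
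Here $\Delta s\le1$, which gives at most $-3k+3k=0$.
\item Other collision $\Rt\Lt$.
Here $\Delta s\le2$, which gives at most $-3h-3k+6k\le0$.
\item Collision $\Lt\Lt$.
Here $\Delta\lambda\le0$.
If the new hole is not spare, we get at most $-3h^-\le0$.
If it is spare, all $k$ marked holes lie to its left by~\eqref{Equation:Order}, and we get at most $-3h^-+3k\le0$.
\item Bottom move: at most $h+k+q_1-p_1=0$.
\item Top reflection: $h-k-q_1=\frac12(h+r-m)\le0$.
\item Top creation.
The removed hole is spare by definition, so we get $m-u+k-3k-2q_1=0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Summing Up}
\label{Section:Summing}

\begin{proof}[Proof of Proposition~\ref{Proposition:Upper}]
A shift changes none of $h,u,k,s,c,\lambda$, so it decreases $U_1$ and $U_2$ by exactly one.
Let $\gamma_0$ be the initial configuration, $\gamma_1$ the last one of the opening, and $\gamma_2$ the final one.
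The number of shifts equals
\[
U_1(\gamma_0)+\bigl(U_2(\gamma_1)-U_1(\gamma_1)\bigr)-U_2(\gamma_2)
+\sum_{\substack{\text{events of}\\\text{the opening}}}\!\!\Delta U_1
+\sum_{\substack{\text{events of the}\\\text{main phase}}}\!\!\Delta U_2 .
\]
We bound the five terms.
At these configurations, the summands $q_ic+p_i\lambda$ are $\bigO(m)$ in absolute value.

At $\gamma_0$ we have $k=0$, so
\[
U_1(\gamma_0)\le h(m-h)+\tfrac{11}{6}m^2-mh+\bigO(m)\le\tfrac{11}{6}m^2+\bigO(m).
\]
At $\gamma_1$ we have $s=0$, and $u+k\le1$ by Lemma~\ref{Lemma:Marked}.
Hence
\[
U_2(\gamma_1)-U_1(\gamma_1)=\tfrac13m(u+k)-\tfrac12(u+k)^2+\bigO(m)\le\bigO(m).
\]
At $\gamma_2$ we have $h=m-\bigO(1)$ and $u=-m+\bigO(1)$.
Since $\frac{11}{6}-1-\frac13-\frac12=0$, this gives $U_2(\gamma_2)\ge-\bigO(m)$.

The last sum is at most $\bigO(m)$ by Lemmas~\ref{Lemma:Drift} and~\ref{Lemma:MainPhase}.
For the remaining sum, let the opening contain $K=\bigO(m)$ restarts.
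By Lemmas~\ref{Lemma:Range} and~\ref{Lemma:Opening}, it is at most
\begin{align*}
\sum_{k=0}^{K-1}\Bigl(\tfrac16m-\tfrac14(K-3k)-2k\Bigr)+\bigO(m)
&=\tfrac16mK-\tfrac78K^2+\bigO(m)\\
&=\tfrac{1}{126}m^2-\tfrac78\bigl(K-\tfrac{2}{21}m\bigr)^2+\bigO(m).
\end{align*}
Altogether there are at most $\bigl(\frac{11}{6}+\frac{1}{126}\bigr)m^2+\bigO(m)=\frac{116}{63}m^2+\bigO(m)$ shifts.
Adding the $\bigO(m)$ events completes the proof.
\end{proof}

If the initial word satisfies $r\le h+1$, the opening is empty and the same proof gives $\frac{11}{6}m^2+\bigO(m)$.
To exceed the earlier lower bound, an execution therefore has to start with more right arrows than holes.

\section{Constructing a Slow Execution}
\label{Section:Lower}

We prove Proposition~\ref{Proposition:Lower}.
The execution keeps a block of holes near the left end and sends arrows across it as often as possible.
It is built from three maneuvers.

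\begin{lemma}
\label{Lemma:Maneuvers}
Let $h,b\ge0$ and let $x$ be a word.
The following can be done without top moves.
\begin{enumerate}
\item[(a)] Turn $\Rt\,\hole^h\,\Rt\,x$ into $\Rt\,\hole^{h+1}x$ in $2h+3$ moves, exactly one of which is a bottom move.
\item[(b)] Turn $\Rt\,\hole^h\,\Lt\Lt\,x$ into $\Rt\,\hole^{h+1}\Rt\,x$ in $3h+2$ moves, none of which is a bottom move.
\item[(c)] Turn a factor $\hole\,\Lt^b$ into $\Lt^b\hole$ in $b$ shifts.
\end{enumerate}
\end{lemma}

\begin{proof}
We annotate each step with its number of moves.
For (a),
\[
\Rt\,\hole^h\,\Rt\,x\xrightarrow{\;h\;}\hole^h\,\Rt\Rt\,x\xrightarrow{\;1\;}\hole^{h+1}\Lt\,x\xrightarrow{h+1}\Lt\,\hole^{h+1}x\xrightarrow{\;1\;}\Rt\,\hole^{h+1}x .
\]
For (b),
\[
\Rt\,\hole^h\,\Lt\Lt\,x\xrightarrow{\;2h\;}\Rt\,\Lt\Lt\,\hole^h x\xrightarrow{\;1\;}\Rt\Rt\,\hole^{h+1}x\xrightarrow{h+1}\Rt\,\hole^{h+1}\Rt\,x .
\]
Part (c) is immediate.
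\end{proof}

A round brings one hole to the right end, makes two bottom moves, and then uses the hole for a top creation.
It starts and ends in a word of the form
\[
W(h,a,b)=\Rt\,\hole^h\,\Rt^a\,\Lt^b .
\]
While $a>0$, the block $\Rt^a$ is in the way, and the hole has to be produced behind it.
Once $a=0$, the hole can be taken from the block $\hole^h$.

\begin{lemma}
\label{Lemma:Rounds}
Suppose $W(h,a,b)$ has counter $0$ and $b\ge8$.
\begin{enumerate}
\item[(A)] If $a\ge1$, then $W(h+2,a-1,b-1)$ can be reached in $4h+b+8$ moves.
\item[(B)] If $a=0$ and $h\ge1$, then $W(h+3,0,b-3)$ can be reached in $10h+b+15$ moves.
\end{enumerate}
In both cases, the resulting word has counter $0$ and all words on the way have at least four arrows.
\end{lemma}

\begin{proof}
For (A), let the first two left arrows collide, and move the new hole to the right end by (c).
This takes $b-1$ moves and gives $\Rt\,\hole^h\,\Rt^{a+1}\Lt^{b-2}\hole$.
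Apply (a) twice, which takes $(2h+3)+(2h+5)$ moves and gives $\Rt\,\hole^{h+2}\Rt^{a-1}\Lt^{b-2}\hole$.
After these two bottom moves the counter is $2$.
A top creation finishes the round and resets it.

For (B), move the last hole to the right end by (c).
This takes $b$ moves and gives $\Rt\,\hole^{h-1}\Lt^b\hole$.
Apply (b), (a), (b), (a) in this order.
This takes $(3h-1)+(2h+3)+(3h+5)+(2h+7)$ moves and gives $\Rt\,\hole^{h+3}\Lt^{b-4}\hole$.
The counter is again $2$, and a top creation finishes the round.

In both cases, at least $b-4\ge4$ left arrows take part in no collision.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Proposition:Lower}]
Let $m$ be large.
Choose an integer $t\ge1$ with $|t-\frac{m}{21}|\le2$ and $2t\equiv m\pmod 3$.
The word $W(0,t,m-1-t)$ has length $m$, and its counter is congruent to $m-2t-3$, hence $0$.

Perform $t$ rounds of kind (A).
Round $i$, for $0\le i<t$, starts from $W(2i,\,t-i,\,m-1-t-i)$.
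Together they take
\[
\sum_{i=0}^{t-1}(m-t+7i+7)=mt+\tfrac52t^2+\bigO(m)
\]
moves and end in $W(2t,0,m-1-2t)$.

Now perform rounds of kind (B) as long as $b\ge8$.
They start with $h=2t,\,2t+3,\,2t+6,\dots$ and $b=m-1-h$, and each takes $9h+m+14$ moves.
Together they take
\[
\tfrac13\int_{2t}^{m}(9h+m)\,\mathrm{d}h+\bigO(m)=\tfrac{11}{6}m^2-\tfrac23mt-6t^2+\bigO(m)
\]
moves.
Up to $\bigO(m)$, the total is
\[
\tfrac{11}{6}m^2+\tfrac13mt-\tfrac72t^2=\tfrac{116}{63}m^2-\tfrac72\bigl(t-\tfrac{m}{21}\bigr)^2 ,
\]
and the last term is bounded by a constant.
\end{proof}

The rounds of kind (A) make $2t\approx\frac{2}{21}m$ restarts.
This is the value of $K$ that maximizes the estimate in Section~\ref{Section:Summing}.

\section{Conclusion}
\label{Section:Conclusion}

We showed that Dijkstra's three-state algorithm stabilizes within $\frac{116}{63}n^2+\bigO(n)$ moves, and that some executions take this long up to a linear term.
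The constant has two parts.
The term $\frac{11}{6}$ comes from a steady regime in which left arrows are consumed at one end of the word and partly recreated at the other.
The term $\frac{1}{126}$ is the best gain from an initial supply of right arrows, which are worth more but obstruct the recreation.

We did not determine the linear term.
We also leave open the leading constant for the algorithm of Beauquier and Debas.

\appendix

\section{Proofs of Section~\ref{Section:Preliminaries}}
\label{Appendix:Preliminaries}

\subsection*{Proof of Lemma~\ref{Lemma:Moves}}

Let $\delta_i=v_i-v_{i-1}\in\mathbb{Z}_3$ be the content of cell $i$.
Summing over the cells gives $v_{n-1}-v_0\equiv\ell-r\equiv c+1\pmod 3$.

A middle processor $i$ is privileged if and only if $\delta_i=-1$ or $\delta_{i+1}=1$.
Its move adds $1$ to $\delta_i$ and subtracts $1$ from $\delta_{i+1}$.
The five pairs that satisfy the guard give the two shifts and the three collisions.
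Neither $v_0$ nor $v_{n-1}$ changes, so $c$ is preserved.

The bottom processor is privileged if and only if $\delta_1=1$.
Its move makes $\delta_1=-1$ and increases $v_{n-1}-v_0$ by $1$.

The top processor is privileged if and only if $\delta_m=v_{n-1}-v_0\neq1$.
This means $\delta_m=-1$ and $c=1$, or $\delta_m=0$ and $c=2$.
After its move, $\delta_m=v_{n-1}-v_0=1$, so $c=0$.
\qed

\section{Proofs of Section~\ref{Section:Restarts}}
\label{Appendix:Restarts}

\subsection*{Proof of Corollary~\ref{Corollary:Distributed}}

The execution of Proposition~\ref{Proposition:Lower} is allowed under the distributed daemon and has one move per step.
This gives the lower bound.

For the upper bound, we serialize a step in which the processors of a set $S$ move simultaneously.
Say that a middle processor in $S$ \emph{needs} one chosen neighbor that witnesses its guard.
The bottom needs processor $1$, and the top needs processors $0$ and $n-2$.

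We claim that this relation has no cycle within $S$.
A cycle through the top would have to enter it from processor $n-2$, since the bottom does not need the top.
Then cell $m$ holds $\Lt$ and the top is not privileged, a contradiction.
A cycle that avoids the top lies on a path, so it consists of two neighbors that need each other.
The cell between them would hold both $\Lt$ and $\Rt$, which is impossible.

Order $S$ so that each processor moves before those it needs.
Each one is then still privileged at its turn and writes the same value as in the simultaneous step.
So every execution under the distributed daemon can be replaced by one under the central daemon with the same moves.
Legitimacy is preserved by moves, and the step in which it is first reached has at most $n$ moves.
Hence there are at most $T(n)+n$ moves before stabilization, and at most as many steps.
\qed

\section{Proofs of Section~\ref{Section:Upper}}
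\label{Appendix:Upper}

\subsection*{Proof of Lemma~\ref{Lemma:Table}}

For a collision, let $e$ be the number of right arrows to its left plus the number of left arrows to its right.
A hole born in the collision forms $e$ pairs with the arrows not involved in it.
Note that $e\le m-h-2$ and $h^-+h^+=h$.
Counting the pairs that disappear and appear gives the following exact changes.
\[
\begin{array}{l|l|r|r}
\text{event} & \Delta\Phi & \Delta h & \Delta u\\ \hline
\Rt\Rt\to\hole\Lt & -2h^++h^-+e+1=h-3h^++e+1 & 1 & -3\\
\Lt\Lt\to\Rt\hole & -2h^-+h^++e+1=h-3h^-+e+1 & 1 & 0\\
\Rt\Lt\to\hole\hole & -h+2e & 2 & -3\\
\text{bottom move} & h & 0 & 1\\
\text{top reflection} & h & 0 & -1\\
\text{top creation} & h-1-r & -1 & 1
\end{array}
\]
For bottom and top moves, the lemma can be read off.
For collisions that are not restarts, substitute $e\le m-h-2$.

In a restart, no arrow lies to the left of the collision.
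For a restart $\Rt\Rt$, we thus have $e=\ell=m-h-r$, and
\[
\Delta\Phi-m\,\Delta h+y\,\Delta u=-3h^+-r-3y+1 .
\]
For a restart $\Rt\Lt$, we have $e=\ell-1$, and
\[
\Delta\Phi-m\,\Delta h+y\,\Delta u=-3h-2r-3y-2\;\le\;-3h^+-r-3y .
\]
This covers all events.
\qed

\end{document}
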